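\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Vanishing and prescribed enstrophy defects]{Vanishing and prescribed enstrophy defects in two-dimensional flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eyink proposed two ways of measuring the enstrophy lost by an ideal planar flow, the transport defect and the viscous defect. He conjectured that, for inviscid limits with vorticity in $B^0_{2,\infty}$, both exist, coincide and are sometimes positive. Lopes Filho, Mazzucato and Nussenzveig Lopes found a flow for which the first is zero and the second is not. We determine all possible pairs of defects in this class: any distribution and any nonnegative Radon measure are the transport and viscous defects of a single inviscid limit. This decides the remaining assertions of the conjecture. We also prove that the transport defect vanishes for every weak solution with vorticity in $L^1\cap L^2$, by showing that the action of fluid particles is uniformly bounded. Here $L^2$ cannot be replaced by any Lorentz space $L^{2,q}$ with $q>2$.
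\end{abstract}

\maketitle
{\it\small Mathematics Subject Classification: 76F02, 35Q31, 76B03}

{\it\small Keywords: Euler equations, vanishing viscosity, enstrophy cascade}
\tableofcontents

\section{Introduction}

We study two distributions that are meant to record where and when an ideal planar flow loses enstrophy. They come from the theory of Kraichnan and Batchelor \cite{Kraich,Ba}, in which enstrophy passes to ever smaller scales at a rate that survives the limit of zero viscosity. Solutions of the Euler equations with finite enstrophy conserve it, so a limit of this kind must have infinite enstrophy. The predicted energy spectrum places its vorticity in the Besov space $B^0_{2,\infty}$.

Eyink \cite{Ey} noticed that a rate of dissipation may make sense even then. The flux of enstrophy past the scale $\e$ in the Euler solution leads, as $\e\to0$, to the transport defect $Z^T$. The dissipation in the approximating Navier--Stokes solutions leads to the viscous defect $Z^V$. He conjectured that both limits exist for inviscid limits in $B^0_{2,\infty}$, that they agree, that $Z^T\ge0$, and that the common value is positive for some flow. He also proved that $Z^T=0$ when the vorticity is in $L^p$, $p>2$.

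The work closest to the present one is that of Lopes Filho, Mazzucato and Nussenzveig Lopes \cite{LMN}. They disproved the equality of the defects with a steady radial vortex, for which $Z^T=0$ while $Z^V$ is a positive multiple of $t^{-1}\delta_0$. They also showed that $Z^T=0$ for inviscid limits with compactly supported initial vorticity in $L^2(\log L)^{1/4}$. They left open whether $Z^T$ can be nonzero, whether $Z^V$ exists in some class of flows with infinite enstrophy, and whether $Z^T$ vanishes for all weak solutions with compactly supported initial vorticity in $L^2$. For the last question they identified an obstacle: the enstrophy flux $u\omega^2/2$ need not be locally integrable when $\omega\in L^2$.

Related questions have since been answered. Inviscid limits with $L^p$ vorticity are renormalized solutions \cite{CS}, whereas general weak solutions need not be if $p$ is near $1$ \cite{BCK}. Enstrophy bounds for viscous flows with measures as initial vorticity are given in \cite{DM}. Nonuniqueness for the unforced equations with $L^p$ vorticity has been announced in \cite{Choi,HQSZ}, so a result about inviscid limits cannot be transferred to all weak solutions by a uniqueness argument. To our knowledge, the three questions above have remained open.

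We prove two main results. The first, Theorem \ref{t:zero}, is that $Z^T=0$ and the local balance of enstrophy holds for \emph{every} weak solution with vorticity in $L^1\cap L^2$. The second, Theorem \ref{t:main}, is that the obvious inequality $Z^V\ge0$ is the \emph{only} constraint on the defects in Eyink's class. Given any distribution $S$ and any nonnegative Radon measure $\mu$ in space-time, we find an initial velocity whose unforced viscous evolutions satisfy Eyink's hypothesis and converge to an Euler flow with
\[ Z^T=S,\qquad Z^V=\mu . \]
No subsequences are taken. In particular, one may have $Z^T=Z^V>0$, as Eyink predicted, but also $Z^T<0$. The same construction shows that the defects may fail to exist, and that the first result is sharp in the Lorentz scale.

The article is organized as follows. Section 2 contains the definitions and the conjecture. Section 3 treats flows with finite enstrophy. In Section 4 we solve the Euler and Navier--Stokes equations for data made of infinitely many wave packets, and in Section 5 we use packets to control the stretching along a trajectory. In Section 6 we construct flows with prescribed defects. Section 7 collects conclusions and open problems.

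The proof of the first result expresses the action of a particle as an average of winding numbers, in the spirit of the interpretation of the Calabi invariant by Fathi and by Gambaudo and Ghys \cite{GG}. These winding numbers are estimated by a variant of Lyapunov's inequality for the zeros of solutions of second order equations. We use a counting argument of Birman and Solomyak \cite{BS} and the Hardy space bound on the pressure from \cite{CLMS}. The second result relies on Kelvin waves and geometric optics \cite{CC,LH}, and on Batchelor's idea that the spectral flux of a passive quantity is set by the rate of stretching \cite{Ba59}. Successive layers of oscillation, each deformed by the earlier ones, have been used to produce singularities in three dimensions \cite{CM,OAI}. Here they serve to prescribe a history of stretching.

Throughout, $0<T<\infty$ and $Q=\R^2\times(0,T)$. We write $B(a;r)$ for an open disk, $\one_E$ for a characteristic function and $\|\cdot\|_q$ for the norm of $L^q(\R^2)$. We set $x^\perp=(-x_2,x_1)$ and $(\nabla u)_{il}=\partial_lu_i$. The norm of $B^0_{2,\infty}$ is $\sup_{l\ge0}\|\Delta_lf\|_2$, where the $\Delta_l$ are the inhomogeneous Littlewood--Paley projections.

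\section{The enstrophy defects and Eyink's conjecture}

The Euler equations for the vorticity $\omega=\curl u$ are
\begin{equation}\label{euler}
\partial_t\omega+\dive(u\omega)=0,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
In Section 3, a weak solution is a function $\omega\in L^\infty(0,T;L^1\cap L^2)$ that solves the initial value problem for \eqref{euler} in the sense of distributions. In the later sections, $u\in C([0,T];L^2)$ is a weak solution of the velocity equation. Then $\partial_t\omega+\dive(u\omega)=0$ still holds, with the product defined by the usual identity
\begin{equation}\label{product}
(u\omega)^\perp=\dive(u\otimes u)-\tfrac12\nabla|u|^2 .
\end{equation}

Let $\rho\in C_c^\infty(B(0;1))$ be nonnegative with integral one. A subscript $\e$ denotes convolution in space with $\e^{-2}\rho(\cdot/\e)$. Put
\[ \sigma_\e=(u\omega)_\e-u_\e\omega_\e,\qquad Z_\e=-\nabla\omega_\e\cdot\sigma_\e . \]
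Multiplying the mollified equation by $\varphi\omega_\e$, with $\varphi\in C_c^\infty(Q)$, gives
\begin{equation}\label{balance}
\langle Z_\e,\varphi\rangle=\int_Q\tfrac12(\varphi_t+u_\e\cdot\nabla\varphi)\,\omega_\e^2+\omega_\e\,\sigma_\e\cdot\nabla\varphi\;dx\,dt .
\end{equation}
If $u(\cdot,0)\in L^2$, let $u^\nu$ be the Leray solution of the Navier--Stokes equations with viscosity $\nu$ and the same initial velocity. It is unique, and smooth for $t>0$. Put $\omega^\nu=\curl u^\nu$ and $Z^\nu=\nu|\nabla\omega^\nu|^2$.

\begin{definition}
The transport and viscous enstrophy defects are $Z^T=\lim_{\e\to0}Z_\e$ and $Z^V=\lim_{\nu\to0}Z^\nu$, when these limits exist in $\mathcal D'(Q)$. We say that $u$ is in \emph{Eyink's class} if $u^\nu\to u$ in $C([0,T];L^2)$ as $\nu\to0$ and
\[ \sup_{0\le t\le T}\|\omega(t)\|_{B^0_{2,\infty}}<\infty,\qquad \sup_{\nu>0}\|\omega^\nu\|_{L^2(0,T;B^0_{2,\infty})}<\infty . \]
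\end{definition}

These conditions imply that $\omega^\nu\rightharpoonup\omega$ weak-$*$ in $L^2(0,T;B^0_{2,\infty})$. Hence such flows satisfy the hypotheses of Eyink's conjecture in the full-plane form given in \cite[Section 3]{LMN}. For them it makes four assertions.

\begin{conjecture}[Eyink]
{\rm(E1)} Both defects exist. {\rm(E2)} They are equal. {\rm(E3)} $Z^T\ge0$. {\rm(E4)} There is a flow for which $Z^T=Z^V>0$.
\end{conjecture}

The example in \cite{LMN} refutes (E2). It satisfies (E1) and (E3), and it does not give (E4) because its transport defect is zero.

\section{Action of particles and flows with finite enstrophy}

In this section $\omega\in L^\infty(0,T;L^1\cap L^2)$ is any weak solution, with initial vorticity $\omega_0$. The velocity is bounded in $L^q$ for $2<q<\infty$, and $\|\nabla u\|_2=\|\omega\|_2$. By the theory of DiPerna and Lions \cite{DiPL}, such a field has a measure-preserving flow $X(t,a)$. The curve $X_a=X(\cdot,a)$ is an absolutely continuous integral curve of $u$ for almost every $a$, and weak solutions of the transport equation in $L^\infty(0,T;L^2)$ are constant along the flow. Thus $\omega(X_a(t),t)=\omega_0(a)$.

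We first collect the properties of the pressure $p=(-\Delta)^{-1}\partial_i\partial_l(u_iu_l)$.

\begin{lemma}\label{l:pressure}
For almost every $t$,
\begin{equation}\label{hardy}
\|p\|_\infty+\sup_x\int\frac{|\nabla p(y,t)|}{|x-y|}\,dy\le C\|\omega_0\|_2^2,
\end{equation}
and, for almost every $x$,
\begin{equation}\label{bernoulli}
\int K(x-y)\cdot u(y,t)\,\omega(y,t)\,dy=p(x,t)+\tfrac12|u(x,t)|^2 .
\end{equation}
For almost every $a$, $X_a\in W^{2,1}(0,T)$ and $\ddot X_a=-\nabla p(X_a,t)$.
\end{lemma}

\begin{proof}
We have $p\in L^q$ for $1<q<\infty$, and $u\cdot\nabla u,\ \nabla p\in L^{4/3}$. By \cite{CLMS}, the norm of $\Delta p=2\det\nabla u$ in the Hardy space $\mathcal H^1$ is at most $C\|\nabla u\|_2^2$. Hence $\|\nabla^2p\|_1\le C\|\omega_0\|_2^2$. Integration along the rays issuing from $x$ gives
\[ \int\frac{|\nabla p(y)|}{|x-y|}\,dy\le\|\nabla^2p\|_1,\qquad |p(x)|\le\frac1{2\pi}\int\frac{|\nabla p(y)|}{|x-y|}\,dy, \]
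the latter for almost every $x$. This proves \eqref{hardy}. The two sides of \eqref{bernoulli} belong to $L^4$ and, by \eqref{product}, both have Laplacian $\curl(u\omega)$. They are therefore equal.

The field $\partial_tu+u\cdot\nabla u+\nabla p$ has zero curl and divergence. When tested against a function of time it lies in $L^4+L^{4/3}$, so it vanishes. It follows that $u_\e$ is Lipschitz in $(x,t)$ and that $(\partial_t+u\cdot\nabla)u_\e\to-\nabla p$ in $L^{4/3}(Q)$. We apply the chain rule to $u_\e(X_a(t),t)$ and let $\e\to0$. Since $X$ preserves measure, this gives the last assertion.
\end{proof}

For a continuous path $z$ in $\R^2\setminus\{0\}$, let $\wind(z)$ be the total change of its argument divided by $2\pi$. Dyadic intervals are the closed intervals obtained from $[0,T]$ by repeated bisection. If $J=[s,s']$ has midpoint $t_J$, set
\[ c_J(z)=z(t_J)-\tfrac12\big(z(s)+z(s')\big). \]
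The next lemma bounds the winding of one path around another, using the acceleration of only one of them.

\begin{lemma}\label{l:wind}
Let $\phi\in W^{2,1}(0,T)$ and $\gamma\in C([0,T])$ be plane paths such that $z=\phi-\gamma$ never vanishes. For dyadic $I$ put
\[ M(I)=\int_I\frac{|\ddot\phi|}{|z|}\,dt+\sum_{J\subset I\ \mathrm{dyadic}}\frac1{|J|}\min\Big\{1,\frac{|c_J(\gamma)|}{|z(t_J)|}\Big\}^3 . \]
Then $|\wind(z)|\le1+C\big(T\,M([0,T])\big)^{1/2}$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $\delta=10^{-3}$. Call $I$ good if $|I|M(I)\le\delta^3$, and bad otherwise. Since $M$ is superadditive, the number of bad intervals of length $2^{-l}T$ is at most $\min\{2^l,\delta^{-3}2^{-l}TM([0,T])\}$. Summing over $l$, there are at most $C(TM([0,T]))^{1/2}$ bad intervals. Bisecting bad intervals, starting from $[0,T]$, we obtain a partition into at most $1+C(TM([0,T]))^{1/2}$ good ones. It is therefore enough to prove that $|\wind(z|_I)|\le1$ for good $I$.

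For dyadic $J\subset I$ let $R_J=\max_J|z|$ and $h_J=(|J|/|I|)^{1/3}$. Goodness gives $|c_J(\gamma)|\le\delta h_JR_J$ and $|c_J(\phi)|\le|J|\int_J|\ddot\phi|\le\delta^3h_J^3R_J$. Thus
\begin{equation}\label{second}
|c_J(z)|\le2\delta h_JR_J .
\end{equation}
Compare successive piecewise affine interpolants of $z$ on $J$. Since $\sum_{l\ge0}2^{-l/3}<5$, we see that $z|_J$ stays within $10\delta R_J$ of its chord.

Let $d_J$ be the increment of $z$ over $J$. Starting from $I$, bisect $J$ whenever $|d_J|\ge R_J/4$. The process stops, since $z$ is uniformly continuous and bounded away from zero. On a final interval $J$ the set $z(J)$ has diameter less than $R_J/2$, so it lies in a disk that omits the origin. Replacing $z$ by its chord on each final interval thus produces a polygon with the same winding.

If this polygon is a single segment, we are done. Otherwise, let $J'$ be a half of a bisected interval $J$. Then $d_{J'}=\frac12d_J\pm c_J(z)$, and $|c_J(z)|\le8\delta h_J|d_J|$ by \eqref{second}. So the angle between $d_{J'}$ and $d_J$ is at most $32\delta h_J$. Each side of the polygon consequently makes an angle of at most $160\delta<\pi/2$ with $d_I$. The polygon meets the line $\{x\cdot d_I=0\}$ at most once, and its argument changes by at most $2\pi$.
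\end{proof}

\begin{theorem}\label{t:action}
There is an absolute constant $C$ such that, for almost every $a$,
\[ \int_0^T|\dot X_a(t)|^2\,dt\le C\big(\|\omega_0\|_1+T\|\omega_0\|_2^2\big). \]
\end{theorem}

\begin{proof}
Denote the left side by $\mathcal A$. It is finite for almost every $a$, because $u\in L^4(Q)$. The function $|u|\,(|K|*|\omega|)+|K|*|u\omega|$ is bounded in $L^2+L^4$, by the Hardy--Littlewood--Sobolev inequality, so it is integrable along almost every trajectory. Hence, for almost every $a$,
\[ \int|\omega_0(b)|\int_0^T\frac{|\dot X_a|+|\dot X_b|}{|X_a-X_b|}\,dt\,db<\infty . \]
Fix such an $a$. For almost every $b$ with $\omega_0(b)\ne0$, the function $\log|X_a-X_b|$ is then bounded, so the two particles do not meet. Since $2\pi K=\nabla\arg$, Fubini's theorem and \eqref{bernoulli} give, after discarding another null set of $a$,
\begin{equation}\label{action}
\begin{aligned}
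&\int\omega_0(b)\wind(X_b-X_a)\,db\\
&\qquad=\int_0^T\!\!\int K(X_a-y)\cdot\big(u(X_a,t)-u(y,t)\big)\,\omega(y,t)\,dy\,dt\\
&\qquad=\tfrac12\mathcal A-\int_0^Tp(X_a,t)\,dt .
\end{aligned}
\end{equation}

Apply Lemma \ref{l:wind} with $\phi=X_b$ and $\gamma=X_a$, and write $M_b$ for $M([0,T])$. We integrate in $b$, using the invariance of measure, Lemma \ref{l:pressure} and the identity $\int\min\{1,c/|y|\}^3dy=3\pi c^2$. The result is
\[ \int M_b\,db\le CT\|\omega_0\|_2^2+3\pi\sum_J\frac{|c_J(X_a)|^2}{|J|}\le C\big(T\|\omega_0\|_2^2+\mathcal A\big). \]
The last step is Bessel's inequality, as the vectors $2|J|^{-1/2}c_J(X_a)$ are Haar coefficients of $\dot X_a$. Now \eqref{action}, \eqref{hardy} and the Cauchy--Schwarz inequality yield
\[ \tfrac12\mathcal A\le CT\|\omega_0\|_2^2+\|\omega_0\|_1+C\|\omega_0\|_2\big(T^2\|\omega_0\|_2^2+T\mathcal A\big)^{1/2}. \]
Since $\mathcal A$ is finite, Young's inequality completes the proof.
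\end{proof}

We can now prove the first main result.

\begin{theorem}\label{t:zero}
Let $\omega\in L^\infty(0,T;L^1\cap L^2)$ be a weak solution of the Euler equations. Then $u\omega^2\in L^1(Q)$,
\[ \partial_t(\omega^2)+\dive(u\omega^2)=0\quad\text{in }\mathcal D'(Q), \]
and the transport defect $Z^T$ exists and is zero.
\end{theorem}

\begin{proof}
By Theorem \ref{t:action}, $\int_Q|u|\omega^2=\int\omega_0(a)^2\int_0^T|\dot X_a|\,dt\,da<\infty$. The same change of variables is then legitimate in
\begin{equation}\label{local}
\int_Q(\varphi_t+u\cdot\nabla\varphi)\,\omega^2=\int\omega_0(a)^2\int_0^T\frac d{dt}\varphi(X_a(t),t)\,dt\,da=0 .
\end{equation}

Clearly $\omega_\e^2\to\omega^2$ in $L^1(Q)$. By \eqref{balance} and \eqref{local}, it remains to show that $u_\e\omega_\e^2$ and $\omega_\e(u\omega)_\e$ tend to $u\omega^2$ in $L^1(Q)$. Both do so almost everywhere. Let $[\,\cdot\,]$ denote the average over $B(x;\e)$ and let $\beta=[|u-[u]|^2]^{1/2}$. Poincar\'e's inequality in the plane gives $\beta\le C\|\omega_0\|_2$. By the Cauchy--Schwarz inequality, both quantities are at most $C|[u]|\,[|\omega|]^2+C\beta[\omega^2]$. Moreover,
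\[ |[u]|^{1/2}[|\omega|]\le\big[|u|^{1/2}|\omega|\big]+\big[|u-[u]|^{1/2}|\omega|\big]\le[|u|\omega^2]^{1/2}+\beta^{1/2}[\omega^2]^{1/2}. \]
So both are dominated by $C[(|u|+\|\omega_0\|_2)\omega^2]$. This is the local average of a function in $L^1(Q)$, and it converges in $L^1(Q)$ as $\e\to0$. The generalized dominated convergence theorem finishes the proof.
\end{proof}

\begin{remark}
The examples in \cite[Section 5]{LMN} show that $u\omega^2$ may fail to be locally integrable at a given instant. By Theorem \ref{t:zero}, such instants form a null set along any weak solution. Theorem \ref{t:action} also shows that a compactly supported vorticity in $L^2$ remains compactly supported, although the velocity may be unbounded.
\end{remark}

\section{Superposition of wave packets}

We turn to flows with infinite enstrophy. Their initial stream functions will be sums of blocks of two kinds. Fix $\chi\in C_c^\infty(B(0;1))$ equal to $1$ on $B(0;1/2)$. Fix also a smooth $2\pi$-periodic function $f_*$ of mean zero with $f_*(\theta)=\theta^2/2$ near $0$.

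A \emph{packet of order} $j\in\mathbb N$ is a function
\[ \psi(x)=e^{-2j}\alpha_0(x)\,f\big(e^jk\cdot(x-a)\big),\qquad \alpha_0(x)=A\,\chi\Big(\frac{x-a}r\Big), \]
where $A\in\R$, $|k|=1$, $1/j\le r\le1$ and $f\in\{\cos,f_*\}$. Its \emph{disk} is $B(a;r)$ and its \emph{territory} is $B(a;2r)$. A \emph{corrector of order} $j$ is a function $\psi\in C_c^\infty(B(a;e^{-j}))$ with $|\nabla^3\psi|\le j$. Its territory is $B(a;e^{-j})$. Below, $j_*$ is a large integer that depends only on $T$.

\begin{definition}
A family of blocks is \emph{admissible} if, for every $j$:
\begin{itemize}
\item[(A1)] at most $j$ blocks have order $j$, and none does if $j\le j_*$;
\item[(A2)] $\sum(1+|A|)\one_{B(a;2r)}\le j^{2/3}$, where the sum runs over the packets of order at most $j$;
\item[(A3)] the territory of a packet of order $j$ meets the territory of no other block with order in $[j/2,j]$, and the sum of the blocks of order less than $j/2$ has constant Laplacian on it.
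\end{itemize}
\end{definition}

Fix an admissible family. Let $u_j$ be the global smooth Euler solution whose initial velocity is $\nabla^\perp$ of the sum of the blocks of order at most $j$. Let $\omega_j$ be its vorticity, $X_j(t,\cdot)$ its flow and $Y_j(t,\cdot)$ the inverse map. Put $E_j=(\nabla X_j)^{-\top}$.

We will regard packets as perturbations of a background $u_m$ such that
\begin{equation}\label{lip}
\|\nabla u_m(t)\|_\infty\le m^{3/4},\qquad0\le t\le T .
\end{equation}
Both $g\preceq h$ and $g=O_*(h)$ mean that $|g|\le C\exp(Cm^{3/4})\,h$, with $C$ independent of $m$, of $j_*$ and of the family. Powers of $m$, and the factors produced by Gronwall's inequality, are absorbed in this notation.

Consider a packet of order $j\in(m,2m]$ and a viscosity $0\le\nu\le e^{-3m}$. Put $\lambda=e^j$, $D_t=\partial_t+u_m\cdot\nabla$, and
\[ \alpha=\alpha_0(Y_m),\quad\Phi=k\cdot(Y_m-a),\quad\xi=\nabla\Phi,\quad D_t\tau=|\xi|^2,\quad\tau|_{t=0}=0 . \]
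At the point $X_m(t,b)$ we have $\xi=E_m(t,b)k$. Let $F(s,\theta)$ solve $F_s=F_{\theta\theta}$ with $F(0,\cdot)=f$. The \emph{wave} of the packet is $w=\nabla^\perp\Psi$, where
\[ \Psi=\lambda^{-2}P(x,t,\lambda\Phi),\qquad P(x,t,\theta)=\alpha|\xi|^{-2}F(\nu\lambda^2\tau,\theta). \]
It equals $\nabla^\perp\psi$ at $t=0$ and is supported in $X_m(t,B(a;r))$. By (A3), the waves of distinct packets with orders in $(m,2m]$ have disjoint supports.

\begin{lemma}\label{l:wave}
Assume \eqref{lip}. Then
\begin{gather}
\nabla^l\Psi=\lambda^{l-2}\big(\partial_\theta^lP\;\xi^{\otimes l}+O_*(|A|/\lambda)\big),\qquad l=1,2,3,\label{lead}\\
D_tw+w\cdot\nabla u_m+w\cdot\nabla w-\nu\Delta w=\nabla\pi+O_*(e^{-2m}),\label{residual}
\end{gather}
where $\pi$ and the errors are supported in $X_m(t,B(a;r))$. In particular, $|\nabla w|\le C|A|$ if $j_*$ is large.
\end{lemma}

\begin{proof}
The maps $X_m$ and $Y_m$ have Lipschitz constants at most $\exp(Tm^{3/4})$. By (A3), $\omega_m$ is constant on $X_m(t,B(a;2r))$, so $u_m$ is harmonic there. This set contains the disk of radius $\frac r2\exp(-Tm^{3/4})$ about each point of $X_m(t,B(a;3r/2))$. At those points, therefore, $\nabla^lu_m\preceq1$ for each $l\ge1$. Differentiating the equation of the flow, we find that the spatial derivatives of $\xi$, $|\xi|^{-2}$ and $\tau/t$ are $O_*(1)$ there, and that $t\preceq\tau$. The function $F$ and its derivatives decay exponentially in $s$. Hence each derivative of $P$ in $(x,\theta)$ is $O_*(|A|)$, and \eqref{lead} follows.

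Let $G=\nabla u_m$ and $g=\xi\cdot G\xi/|\xi|^2$. From $D_t\alpha=D_t\Phi=0$ and $D_t\xi=-G^\top\xi$ we get $D_t\Psi=2g\Psi+\nu|\xi|^2P_{\theta\theta}$. The last term cancels the leading part of $\nu\Delta\Psi$. Since $\tr G=0$, we also have $D_tw=\nabla^\perp D_t\Psi+Gw$. The linear terms in \eqref{residual} thus add up to
\[ 2\lambda^{-1}P_\theta\,(g\xi^\perp+G\xi^\perp)+O_*(\lambda^{-2}+\nu). \]
Now $\xi^\perp\cdot(g\xi^\perp+G\xi^\perp)=|\xi|^2\tr G=0$. So $g\xi^\perp+G\xi^\perp=h\xi$, with $h,\nabla h\preceq1$, and the main term is $\nabla(2h\Psi)+O_*(\lambda^{-2})$. Finally, $w\cdot\nabla w\preceq\lambda^{-2}$ by \eqref{lead}, because $\xi^\perp\cdot\xi=0$.
\end{proof}

Let $w_j$ be the sum of the waves of the packets of order $j$, taken with $m=j-1$ and $\nu=0$. Define $v_j$ by $u_j=u_{j-1}+w_j+v_j$.

\begin{proposition}\label{p:euler}
If $j_*$ is large enough, then \eqref{lip} holds for all $m$. Moreover, uniformly on $[0,T]$ and with $m=j-1$ in the notation $\preceq$,
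\begin{gather*}
\|\nabla\omega_j\|_2+\|\nabla\omega_j\|_\infty\preceq e^j,\qquad\|v_j\|_2+\|v_j\|_\infty\preceq e^{-7j/4},\\
\|\nabla v_j\|_2+\|\nabla v_j\|_\infty\preceq e^{-j/4},\\
\|u_j-u_{j-1}\|_{L^2\cap L^\infty}+\|X_j-X_{j-1}\|_\infty+\|Y_j-Y_{j-1}\|_\infty\preceq e^{-j}.
\end{gather*}
\end{proposition}

\begin{proof}
We use induction on $j$, starting from $u_{j_*}=0$. By (A1) and (A2), $\|\nabla u_j(0)\|_\infty\le Cj^{2/3}<j^{3/4}$. We work on the largest interval $[0,T']\subset[0,T]$ on which $\|\nabla u_j\|_\infty\le j^{3/4}$. There the bound on $\nabla\omega_j$ follows from the transport equation.

Put $\tilde u=u_{j-1}+w_j$, so that $\|\nabla\tilde u\|_\infty\le Cj^{3/4}$. Let $q\in\{2,12\}$. By Lemma \ref{l:wave},
\[ \partial_tv_j+u_j\cdot\nabla v_j+v_j\cdot\nabla\tilde u+\nabla\pi=R,\qquad\|R\|_q\preceq e^{-2j}. \]
The initial value of $v_j$ comes from the correctors of order $j$, so $\|v_j(0)\|_q\preceq e^{-2j}$. Since $\dive(u_j\cdot\nabla v_j)=\dive(v_j\cdot\nabla u_j)$, the Calder\'on--Zygmund inequality gives $\|\nabla\pi\|_q\le Cj^{3/4}\|v_j\|_q+C\|R\|_q$. Gronwall's inequality then yields $\|v_j\|_q\preceq e^{-2j}$. We also have $\|\nabla^2v_j\|_q\le C\|\nabla\curl v_j\|_q\preceq e^j$. The bounds on $v_j$ follow from $\|\nabla v\|_2^2\le\|v\|_2\|\nabla^2v\|_2$ and the Gagliardo--Nirenberg inequalities
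\[ \|v\|_\infty\le C\|v\|_{12}^{11/12}\|\nabla^2v\|_{12}^{1/12},\qquad\|\nabla v\|_\infty\le C\|v\|_{12}^{5/12}\|\nabla^2v\|_{12}^{7/12}. \]
The bound on $u_j-u_{j-1}$ now follows from \eqref{lead}, and those on the flows from Gronwall's inequality.

If $j_*$ is large, summation gives $|Y_j-Y_{i-1}|\le1/i$ for $j_*<i\le j$. So the wave of a packet of order $i$ that appears in $w_i$ is supported where $Y_j\in B(a;2r)$. By (A2),
\[ \|\nabla u_j\|_\infty\le\Big\|\sum_{i\le j}\nabla w_i\Big\|_\infty+\sum_{i\le j}\|\nabla v_i\|_\infty\le Cj^{2/3}+1<j^{3/4}. \]
Hence $T'=T$.
\end{proof}

It follows that $u_j$ converges to a weak solution $u$ in $C([0,T];L^2\cap C^s)$ for every $s<1$, and that $\|u-u_m\|_{L^2\cap L^\infty}\preceq e^{-m}$. The flows and their inverses converge uniformly. Enlarging $j_*$, we may assume that $|u_j|\le1$ for all $j$.

At a given length scale, only a finite range of orders matters. For small $\e$ set
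\begin{equation}\label{window}
y=\log(1/\e),\qquad m=\lfloor2y/3\rfloor,\qquad\text{so that}\quad\e\le e^{-3m/2}\le C\e .
\end{equation}
Let $\mathcal P_\e$ be the set of packets with orders in $(m,2m]$. For $\nu\in\{0,\e^2\}$, let $\tilde u^\nu$ be $u_m$ plus the waves of these packets, taken with background $u_m$ and viscosity $\nu$. Write $u^0=u$.

\begin{lemma}\label{l:window}
For $\nu\in\{0,\e^2\}$ we have $\sup_t\|u^\nu-\tilde u^\nu\|_2\preceq e^{-2m}$. In particular, $u^\nu\to u$ in $C([0,T];L^2)$ as $\nu\to0$. For $\nu=\e^2$, the function $\zeta=\curl(u^\nu-\tilde u^\nu)$ satisfies
\[ \int_Q\zeta^2+\nu t\,|\nabla\zeta|^2\;dx\,dt\preceq e^{-m}. \]
\end{lemma}

\begin{proof}
By \eqref{residual} and the bound $\nu\|\Delta u_m\|_2\preceq e^{-2m}$, the field $\tilde u^\nu$ solves the equations with viscosity $\nu$ and a force $R$ such that $\|R\|_2\preceq e^{-2m}$. Also $\|\nabla\tilde u^\nu\|_\infty\le Cm^{3/4}$. Let $v=u^\nu-\tilde u^\nu$. Its initial value comes from the packets of order greater than $2m$ and the correctors of order greater than $m$, so $\|v(0)\|_2\preceq e^{-2m}$. The energy estimate for $v$ gives
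\[ \sup_t\|v\|_2^2+\nu\int_0^T\|\nabla v\|_2^2\,dt\preceq e^{-4m}. \]
When $\nu=0$, we apply it to $u_j$ in place of $u$ and let $j\to\infty$. The convergence of $u^\nu$ follows because $\|\tilde u^\nu-u\|_2\preceq e^{-m}$.

For $\nu=\e^2$ we have obtained $\int_Q\zeta^2\preceq e^{-m}$. From the equation
\[ \partial_t\zeta+u^\nu\cdot\nabla\zeta-\nu\Delta\zeta=-\dive(v\curl\tilde u^\nu)-\curl R \]
we get, for $t>0$,
\[ \frac d{dt}\|\zeta\|_2^2+\nu\|\nabla\zeta\|_2^2\le\frac2\nu\big(\|v\curl\tilde u^\nu\|_2^2+\|R\|_2^2\big)\preceq e^{-m}. \]
We multiply by $t$ and integrate.
\end{proof}

Both approximate defects can now be computed packet by packet. We write $\hat\rho(\kappa)=\int\rho(x)e^{-i\kappa\cdot x}dx$.

\begin{proposition}\label{p:flux}
Let $\varphi\in C_c^\infty(Q)$. As $\e\to0$, each of $\langle Z_\e,\varphi\rangle$ and $\langle Z^{\e^2},\varphi\rangle$ has the form
\begin{equation}\label{flux}
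\sum_{\mathcal P_\e}\frac14\int\alpha_0(b)^2\int_0^TH(t,b)\,\frac d{dt}\varphi(X_m(t,b),t)\,dt\,db+o(1),
\end{equation}
with $0\le H\le C$. For a packet of order $j$ with $f=\cos$, the factor $H$ is, respectively,
\begin{align*}
H^T&=\big|\hat\rho\big(e^{j-y}E_m(t,b)k\big)\big|^2,\\
H^V&=\exp\Big(-2e^{2(j-y)}\int_0^t|E_m(s,b)k|^2\,ds\Big).
\end{align*}
\end{proposition}

\begin{proof}
Constants may now depend on $\varphi$ and $\rho$. There are at most $2m^2$ packets in $\mathcal P_\e$. Suppose that $g(x,\theta)$ is smooth, periodic in $\theta$ with mean $\overline g(x)$, and supported in $X_m(t,B(a;r))$. One integration by parts along $\xi/|\xi|^2$ gives
\begin{equation}\label{average}
\int\big(g(x,\lambda\Phi)-\overline g(x)\big)\,dx\preceq\lambda^{-1}\sup\big(|g|+|\nabla_xg|\big).
\end{equation}

We begin with $Z_\e$. By \eqref{product}, $\sigma_\e$ is a combination of first derivatives of $(u\otimes u)_\e-u_\e\otimes u_\e$, a tensor that does not change when a constant is added to $u$. Comparison with $u_{2m}$ shows that $u$ has oscillation $O_*(\e)$ on disks of radius $\e$. Hence $\sigma_\e\preceq\e$. Also $u_\e-u_m\preceq e^{-m}$.

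For each packet put $h(x,t,\theta)=\int\rho(z)f''(\theta-\e\lambda\,\xi\cdot z)\,dz$, which has mean zero in $\theta$. By \eqref{lead} with $\nu=0$ and Taylor's formula,
\[ (\curl w)_\e=\alpha\,h(x,t,\lambda\Phi)+O_*(\lambda^{-1}+\e+\e^2\lambda). \]
Lemma \ref{l:window} and the bound $\e\|\nabla\omega_m\|_2\preceq e^{-m/2}$ now give
\[ \Big\|\omega_\e-\omega_m-\sum_{\mathcal P_\e}\alpha h\Big\|_2\preceq e^{-m/2}. \]
In particular $\|\omega_\e\|_2\preceq1$, and \eqref{balance} becomes
\[ \langle Z_\e,\varphi\rangle=\frac12\int_QD_t\varphi\,\Big(\omega_m+\sum_{\mathcal P_\e}\alpha h\Big)^2+o(1). \]
The term $\omega_m^2$ contributes zero, since $D_t\omega_m=0$. Distinct waves have disjoint supports, and $\omega_m$ is constant on each of them. By \eqref{average}, we may discard $\omega_m\alpha h$ and replace $h^2$ by $\overline{h^2}$, with errors $O_*(\lambda^{-1}+\e)$. The substitution $x=X_m(t,b)$ gives \eqref{flux} with $H=2\overline{h^2}$, which is $H^T$ when $f=\cos$.

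Next let $\nu=\e^2$, and for each packet put $U=\sqrt\nu\,\lambda\alpha F_{\theta\theta\theta}\,\xi$. By \eqref{lead}, Proposition \ref{p:euler} and Lemma \ref{l:window}, the difference $\sqrt\nu\,\nabla\omega^\nu-\sum U$ is $O_*(e^{-m/2})$ in $L^2(Q;t\,dx\,dt)$. The decay of $F$ gives $t|U|^2\preceq1$. Since $\varphi$ vanishes near $t=0$,
\[ \langle Z^\nu,\varphi\rangle=\sum_{\mathcal P_\e}\int_Q\varphi\,|U|^2+o(1). \]
By \eqref{average}, with an error $O_*(\nu\lambda)$, we may replace $|U|^2$ by its mean
\[ \nu\lambda^2|\xi|^2\alpha^2\,\overline{F_{\theta\theta\theta}^2}=-\tfrac12D_t\big(\alpha^2\,\overline{F_{\theta\theta}^2}\big). \]
Integration by parts gives \eqref{flux} with $H=2\overline{F_{\theta\theta}^2}$, which is $H^V$ when $f=\cos$.
\end{proof}

\section{Stretching along a trajectory}

Proposition \ref{p:flux} shows that $Z_\e$ depends on the present value of the wave vector $E_mk$, while $Z^\nu$ depends on its whole past. In this section we control these two quantities separately, using packets with profile $f_*$.

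Let $\mathcal G$ be the set of continuous paths $E:[0,T]\to SL_2(\R)$ with $E(0)=I$. For $k\ne0$ and $A\in\R$, define the \emph{shear} $E^{k,A}\in\mathcal G$ of $E$ by
\[ E^{k,A}(t)\kappa=E(t)\Big(\kappa-A\,(k^\perp\cdot\kappa)\int_0^t\frac{ds}{|E(s)k|^2}\;k\Big),\qquad\kappa\in\R^2 . \]
It is unchanged when $k$ is rescaled, and it depends continuously on $E$ in the uniform topology.

\begin{lemma}\label{l:deform}
If $b$ lies in the disk of no packet of order $j$, then
\[ E_j(\cdot,b)-E_{j-1}(\cdot,b)\preceq e^{-j/4}. \]
If $b$ is the center of a packet of order $j$ with $f=f_*$ and parameters $k$, $A$, then
\[ E_j(\cdot,b)-E_{j-1}(\cdot,b)^{k,A}\preceq e^{-j/4}. \]
\end{lemma}

\begin{proof}
Let $\Gamma=X_{j-1}(\cdot,b)$, $E=E_{j-1}(\cdot,b)$ and $\tilde u=u_{j-1}+w_j$. In the first case $w_j$ vanishes near $\Gamma(t)$, and we put $\tilde E=E$. In the second case $\Psi=A\Phi^2/(2|\xi|^2)$ near $\Gamma(t)$ and $\Phi=0$ at $\Gamma(t)$. At that point $w_j=0$ and $\nabla w_j=A\,\xi^\perp\otimes\xi/|\xi|^2$, with $\xi=Ek$. We then put $\tilde E=E^{k,A}$, and note that $\xi^\perp\cdot\tilde E\kappa=k^\perp\cdot\kappa$. In both cases $\Gamma$ is a trajectory of $\tilde u$, and $\partial_t\tilde E=-\nabla\tilde u(\Gamma,t)^\top\tilde E$.

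The matrix $E_j(\cdot,b)$ solves the same equation with coefficient $\nabla u_j(X_j(t,b),t)$. Since $u_j-\tilde u=v_j$, Gronwall's inequality gives $X_j(t,b)-\Gamma(t)\preceq e^{-7j/4}$. We have $\|\nabla^2\tilde u\|_{12}\preceq e^j$, so $\nabla\tilde u$ has $C^{5/6}$ seminorm $O_*(e^j)$ by Morrey's inequality. The two coefficients therefore differ by at most
\[ \|\nabla v_j\|_\infty+O_*\big(e^{j-35j/24}\big)\preceq e^{-j/4}. \]
Another application of Gronwall's inequality proves the lemma.
\end{proof}

We call the pairs $(d^T,d^V)=(1,1)$, $(-1,0)$, $(1,0)$ \emph{types}. Their nonnegative combinations fill $\R\times[0,\infty)$.

\begin{lemma}\label{l:history}
Let $E\in\mathcal G$, let $0<\delta<t_0<T$ and let $(d^T,d^V)$ be a type. There exist a path $E'$ obtained from $E$ by four shears, a unit vector $k$ and a number $\gamma\ge1/\delta$ such that the functions
\[ N=|E'k|,\qquad L^T=\log N,\qquad L^V(t)=\frac12\log\int_0^tN^2\,ds \]
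satisfy
\begin{equation}\label{step}
\inf_{c\in\R}\int_\delta^T\big|\gamma^{-1}L^\bullet-d^\bullet\one_{(t_0,T)}-c\big|\,dt<\delta,\qquad\bullet=T,V .
\end{equation}
For the type $(1,1)$ we may also require $|L^\bullet|\le2\gamma$ on $[\delta,T]$.
\end{lemma}

\begin{proof}
Shears with $A=0$ are allowed, so we may use fewer than four. Rescaling $k$ does not affect \eqref{step}, so we normalize it only at the end. We use one operation repeatedly. Suppose that $N=|Ek|$ and $q'=\pm N^{-2}$. For $\eta>0$, the choice $A=\mp1/(\eta|k|^2)$ and $\kappa=q(0)k+\eta k^\perp$ gives
\begin{equation}\label{operation}
E^{k,A}(t)\kappa=E(t)\big(q(t)k+\eta k^\perp\big).
\end{equation}
If $q>0$ on $[0,T]$ and $\eta$ is small, one shear thus replaces $N$ by a function whose ratio to $qN$ is uniformly as close to $1$ as we wish.

Let $M$ be large and $\gamma=\log M$. The constants implicit in $\asymp$ will not depend on $M$. Apply \eqref{operation} with $k=(1,0)$, $q=\int_{t_0}^t|Ek|^{-2}$ and $\eta=1/M$. This produces $N_1\asymp M^{-1}+|t-t_0|$. Put $q_+=1+\int_0^tN_1^{-2}$ and $q_-=1+\int_t^TN_1^{-2}$. Then $q_+\asymp1/N_1$ for $t\le t_0$ and $q_+\asymp M$ for $t\ge t_0$, and symmetrically for $q_-$. A second shear therefore produces either of
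\[ N_+\asymp1+M(t-t_0)_+,\qquad N_-\asymp1+M(t_0-t)_+ . \]
As $M\to\infty$, the pair $\gamma^{-1}(L^T,L^V)$ tends to $(\one_{(t_0,T)},\one_{(t_0,T)})$ for $N_+$, and to $(1-\one_{(t_0,T)},1)$ for $N_-$. The convergence holds boundedly and almost everywhere on $[\delta,T]$. This settles the first two types. It also gives the last assertion, as $N_+(0)\asymp1$.

For the type $(1,0)$, fix $M$ and $N_+$ as for the type $(1,1)$. We will make $N$ very large at early times while hardly changing it on $[\delta,T]$. Let $h=\int_{\delta/2}^tN_+^{-2}$. By \eqref{operation}, a third shear produces positive functions $N_3$ that tend uniformly to $|h|N_+$ as $\eta\to0$. Put
\[ q=\frac1{h(T)}+\int_t^TN_3^{-2}\,ds>0 . \]
Since $(hN_+)^{-2}=-(1/h)'$, we have $q\to1/h$ and $qN_3\to N_+$ uniformly on $[\delta,T]$. The function $h^{-2}$ is not integrable near $\delta/2$, so Fatou's lemma gives $qN_3\to\infty$ on $[0,\delta/2)$. A fourth shear thus produces functions $N_4$ with $N_4\to N_+$ uniformly on $[\delta,T]$ and $\int_0^\delta N_4^2\to\infty$. For small $\eta$, inequality \eqref{step} for $L^T$ persists, and the oscillation of $L^V$ on $[\delta,T]$ is as small as we wish.
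\end{proof}

\section{Flows with prescribed enstrophy defects}

The idea of the construction is the following. Near a trajectory given by Lemma \ref{l:history} we place one packet of enstrophy $c/\gamma$ at each order in a long range. For the type $(1,1)$, all their frequencies are multiplied by about $e^\gamma$ near the time $t_0$. About $\gamma$ packets then cross any given scale in the range, and they carry a total enstrophy $c$. Because $\gamma$ is arbitrarily large, the cost in $B^0_{2,\infty}$ is arbitrarily small.

Given positive integers $J_n$ with $J_{n+1}>2J_n$, let $\beta_n$ be the continuous function that vanishes outside $(J_n,2J_{n+1})$, equals $1$ on $[2J_n,J_{n+1}]$ and is affine on the two remaining intervals. Then $\sum_n\beta_n=1$ on $[2J_1,\infty)$ and $|\beta_n'|\le1/J_n$.

\begin{proposition}\label{p:construction}
For $n\ge1$, let $S_n$ and $\mu_n\ge0$ be finite real linear combinations of Dirac masses in $Q$. There exist integers $J_n$ as above and an admissible family whose solution $u$ is in Eyink's class and satisfies
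\begin{align*}
\langle Z_\e,\varphi\rangle&=\sum_n\beta_n\big(\log(1/\e)\big)\langle S_n,\varphi\rangle+o(1),\\
\langle Z^{\e^2},\varphi\rangle&=\sum_n\beta_n\big(\log(1/\e)\big)\langle\mu_n,\varphi\rangle+o(1)
\end{align*}
as $\e\to0$, for every $\varphi\in C_c^\infty(Q)$ and every mollifier $\rho$.
\end{proposition}

\begin{proof}
Write
\[ (S_n,\mu_n)=\sum_{i\in I_n}c_i\,(d_i^T,d_i^V)\,\delta_{(x_i,t_i)}, \]
where the $I_n$ are disjoint finite sets, $c_i>0$ and $(d_i^T,d_i^V)$ is a type. We call $i\in I_n$ a \emph{site of stage} $n$. Choose $0<\delta_n<1/n$, smaller than all the $t_i$ with $i\in I_n$, so that
\begin{equation}\label{small}
\delta_n^{1/(n+1)}\sum_{i\in I_n}\sqrt{c_i}\le2^{-n}.
\end{equation}
Fix points $z_j\to0$ such that the disks $B(z_j;2j^{-3/5})$ are pairwise disjoint. This is possible because the disks with $2^l\le j<2^{l+1}$ fit in a square of side $C2^{-l/10}$, and these squares can be lined up along a bounded segment ending at the origin.

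\smallskip
\emph{Step 1: the family.} Each site will receive a point $a_i$, a unit vector $k_i$ and a number $0<\eta_i\le1$. Its \emph{carrier} of order $j$ is the packet with
\[ f=\cos,\quad a=a_i+z_j,\quad r=j^{-3/5},\quad k=k_i,\quad\frac14\int\alpha_0^2=\eta_i\beta_n(j). \]
It is present only if $\beta_n(j)>0$, and its amplitude satisfies $|A|\le Cj^{3/5}$.

We construct admissible families $\mathcal F_n$ inductively, with $\mathcal F_0$ and $I_0$ empty and $J_0=j_*$. The family $\mathcal F_n$ consists of finitely many blocks together with the carriers of stage $n$, the latter being defined as if $J_{n+1}=\infty$.

Suppose $\mathcal F_{n-1}$ is given. Its flows converge uniformly to homeomorphisms $X(t,\cdot)$. Choose distinct points $a_i$, $i\in I_n$, different from those of stage $n-1$, with $|X(t_i,a_i)-x_i|<\delta_n$. A neighborhood of $a_i$ meets only finitely many territories of $\mathcal F_{n-1}$. So the sum $\psi$ of all blocks of $\mathcal F_{n-1}$ is smooth near $a_i$, and by Lemma \ref{l:deform} the paths $E_j(\cdot,a_i)$ converge in $\mathcal G$. Apply Lemma \ref{l:history} to their limit, with $\delta_n$, $t_i$ and the type of $i$. We obtain four shears, a resulting path $E_i'$, and $k_i$, $\gamma_i$, $N_i$, $L_i^T$, $L_i^V$. Put
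\[ \eta_i=c_i/\gamma_i\le c_i\delta_n,\qquad\Lambda_i=1+\max_{[\delta_n,T]}\big(|L_i^T|+|L_i^V|\big). \]

Take pairwise disjoint disks $D_i$ centered at the $a_i$, $i\in I_{n-1}\cup I_n$. Let $J>8J_{n-1}$ be so large that every block of $\mathcal F_{n-1}$ of order at least $J/2$ is a carrier of stage $n-1$, with territory in the corresponding $D_i$. We make three changes, all at orders greater than $J$.

(a) At each $a_i$, $i\in I_n$, we add the block $-\chi(e^{j_0}(x-a_i))(\psi-\Pi_i)$ of order $j_0=J+1$, where $\Pi_i$ is the second order Taylor polynomial of $\psi$ at $a_i$. Its third derivatives are bounded independently of $J$, so it is a corrector for large $J$. The sum of the blocks is now quadratic near $a_i$.

(b) For $l=1,\dots,4$ we add a packet centered at $a_i$, of order $j_l$ and radius $1/j_l$, with profile $f_*$ and with the parameters $k$, $A$ of the $l$-th shear. We call these packets \emph{layers}. We take $j_l>2j_{l-1}$ so large that the sum of the blocks of lower order is quadratic on the territory. By the choice of $f_*$, the new sum is again quadratic near $a_i$.

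(c) We choose $J_n>2j_4$, with $J_n\ge100\max_{I_n}\Lambda_i^2$, and add the carriers of stage $n$. We take $J_n$ so large that their territories lie in these last neighborhoods. The choice of $J_n$ completes the definition of $\beta_{n-1}$, and we reduce or remove the carriers of stage $n-1$ accordingly.

This defines $\mathcal F_n$. For large $J$ and $J_n$ the new territories lie in the disks $D_i$, $i\in I_n$, and (A1) and (A3) hold. In (A2), the carriers of stages $n-1$ and $n$ contribute at most $Cj^{3/5}$, and the other packets contribute a bound independent of $J$. So (A2) also holds for large $J$. Increasing $J$, we arrange that
\begin{equation}\label{layers}
\sum_{\text{layers of stage }n}|A|\,r\le2^{-n},
\end{equation}
and that the curves $\Gamma_i=X_J(\cdot,a_i)$ satisfy $|\Gamma_i(t_i)-x_i|<\delta_n$. The blocks of any given order change at most once after they are introduced. Hence the $\mathcal F_n$ tend to an admissible family, to which the notation refers from now on.

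\smallskip
\emph{Step 2: stretching of the carriers.} We claim that the following holds if, at stage $n$, first $J$ and then $J_n$ are taken large enough. Whenever $b$ is in the disk of the carrier of order $j$ at $i\in I_n$, and $j/2\le m<j$,
\begin{equation}\label{control}
\tfrac12N_i\le|E_m(\cdot,b)k_i|\le2N_i,\qquad\|X_m(\cdot,b)-\Gamma_i\|_{C^1([0,T])}\le1/\Lambda_i .
\end{equation}

Indeed, the only packets with orders in $(J,j_4]$ whose disks contain $a_i$ are its four layers. By Lemma \ref{l:deform} and the continuity of shears, $E_{j_4}(\cdot,a_i)\to E_i'$ as $J\to\infty$, uniformly in the choice of $j_1,\dots,j_4$. Once these orders are fixed, $u_{j_4}$ is a fixed smooth flow, and $|b-a_i|$ is uniformly small for large $J_n$. Moreover, $m\ge J_n/2>j_4$, and $b$ lies in the disk of no packet with order in $(j_4,j)$. This includes the packets of stage $n+1$, by the choice of $J$ at that stage. So Lemma \ref{l:deform} gives $|E_m(\cdot,b)-E_{j_4}(\cdot,b)|\le Ce^{-J/5}$, with a constant independent of the family. This proves the first assertion in \eqref{control}.

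For the second, Proposition \ref{p:euler} and \eqref{lip} give $\|X_m(\cdot,b)-X_J(\cdot,b)\|_{C^1}\le Ce^{-J/2}$. In addition, $X_J(\cdot,b)\to\Gamma_i$ in $C^1$ as $b\to a_i$. The claim is proved.

\smallskip
\emph{Step 3: the Besov bounds.} Let $w$ be a wave of the carrier of order $j$ at $i$, with any of the backgrounds and viscosities allowed in Lemma \ref{l:wave}. Put $\kappa_j=e^jN_i(t)$. By \eqref{lead} and \eqref{control},
\[ \|w\|_2\le C\sqrt{\eta_i}\,/\kappa_j,\qquad\|\nabla\curl w\|_2\le C\sqrt{\eta_i}\,\kappa_j . \]
Also $\kappa_j\ge1$, by \eqref{lip} and \eqref{control}. Hence
\[ \|\Delta_l\curl w\|_2\le C\sqrt{\eta_i}\,\min\{2^l/\kappa_j,\ \kappa_j/2^l\},\qquad l\ge0 . \]
The sum over $j$ is at most $C\sqrt{\eta_i}$, and $\sum_i\sqrt{\eta_i}\le1$ by \eqref{small}. The wave of a layer satisfies $\|\curl w\|_2\le C|A|r$, which is summable by \eqref{layers}. So is $\|\curl v_j\|_2$, by Proposition \ref{p:euler}. It follows that $\omega_m=\sum_{j\le m}\curl(w_j+v_j)$ and $\curl\tilde u^\nu$ are bounded in $B^0_{2,\infty}$, uniformly in $t$, $m$ and $\nu$.

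Letting $m\to\infty$ gives the bound on $\omega$. Lemma \ref{l:window} bounds $\omega^\nu=\curl\tilde u^\nu+\zeta$ in $L^2(0,T;B^0_{2,\infty})$ for small $\nu$, and the energy inequality does so for the other values of $\nu$. Since $u^\nu\to u$, the solution $u$ is in Eyink's class.

\smallskip
\emph{Step 4: the defects.} We evaluate \eqref{flux}, with $y$ and $m$ as in \eqref{window}. We treat both defects together and omit the superscripts $T$ and $V$. As $\e\to0$, the least stage represented in $\mathcal P_\e$ tends to infinity. The layers therefore contribute $o(1)$, by \eqref{layers}. We may also assume that $\varphi$ is supported in $\{t>\delta_n\}$ for every stage $n$ that is represented.

Let $i\in I_n$ have a carrier in $\mathcal P_\e$. Put
\[ g_b=\frac d{dt}\varphi(X_m(t,b),t),\qquad g_i=\frac d{dt}\varphi(\Gamma_i(t),t). \]
These functions are bounded and have integral zero. By \eqref{control}, $|g_b-g_i|\le C/\Lambda_i$. The contribution of the site is
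\[ \eta_i\sum_{m<j\le2m}\beta_n(j)\Big[\int_0^TH\,g_b\,dt\Big]_j , \]
where $[\,\cdot\,]_j$ is the average in $b$ with the weight $\alpha_0^2$ of the carrier of order $j$. The formulas for $H$ and \eqref{control} give, in both cases,
\[ \big|H-\one_{\{j\le y-L_i(t)\}}\big|\le Ce^{-|j-y+L_i(t)|}. \]
We replace $H$ by this characteristic function, with total error $O(\eta_i)$. We then subtract $\one_{\{j\le y\}}$ from it, which changes nothing since $\int g_b\,dt=0$.

Only the orders with $|j-y|\le\Lambda_i$ remain. All such integers lie in $(m,2m]$, because $2m>J_n\ge100\Lambda_i^2$. For them $|\beta_n(j)-\beta_n(y)|\le1/\Lambda_i$. Replacing $\beta_n(j)$ by $\beta_n(y)$ and $g_b$ by $g_i$ thus costs another $O(\eta_i)$. Since
\[ \sum_j\big(\one_{\{j\le y-L_i(t)\}}-\one_{\{j\le y\}}\big)=-L_i(t)+O(1), \]
the contribution of the site equals
\[ -\eta_i\beta_n(y)\int_0^TL_i\,g_i\,dt+O(\eta_i)=\beta_n(y)\,c_id_i\,\varphi(x_i,t_i)+O(c_i\delta_n). \]
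Here we used \eqref{step} and $|\Gamma_i(t_i)-x_i|<\delta_n$. The constants depend only on $\varphi$, $\rho$ and $T$. By \eqref{small}, the errors of stage $n$ add up to $O(4^{-n})$, so the total error is $o(1)$. Finally, if a site of stage $n$ has no carrier in $\mathcal P_\e$, then $\beta_n(y)=0$. Summing over the sites completes the proof.
\end{proof}

We come to the second main result.

\begin{theorem}\label{t:main}
Let $S$ be a real distribution and $\mu$ a nonnegative Radon measure on $Q$. There exists a weak solution $u$ of the Euler equations in Eyink's class, belonging to $C([0,T];C^s)$ for every $s<1$, such that both defects exist and
\[ Z^T=S,\qquad Z^V=\mu , \]
for every choice of the mollifier. If $S$ and $\mu$ have bounded support, then $u$ can be chosen with compactly supported initial velocity and with vorticity of bounded support in $Q$.
\end{theorem}

\begin{proof}
By truncation and mollification, $S$ and $\mu$ are limits in $\mathcal D'(Q)$ of sequences in $C_c^\infty(Q)$, nonnegative in the case of $\mu$. Replace the $n$-th terms by Riemann sums, so fine that the error on any test function $\varphi$ is at most $\|\varphi\|_{C^1}/n$. We obtain finite combinations of Dirac masses $S_n\to S$ and $\mu_n\to\mu$, with $\mu_n\ge0$. Apply Proposition \ref{p:construction}. The sums in its conclusion are convex combinations of two consecutive terms whose indices tend to infinity, so they converge to $\langle S,\varphi\rangle$ and $\langle\mu,\varphi\rangle$.

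If the supports are bounded, the points $x_i$ can be taken in a fixed disk. Since $|u_j|\le1$, all the blocks and the supports of all the $\omega_j$ then lie in a larger fixed disk.
\end{proof}

A distributional limit of the nonnegative functions $Z^\nu$ is a nonnegative Radon measure. Theorem \ref{t:main} therefore describes exactly the set of pairs $(Z^T,Z^V)$ that occur.

\begin{corollary}\label{c:conjecture}
Assertion {\rm(E4)} of Eyink's conjecture is true, and assertions {\rm(E1)} and {\rm(E3)} are false. There is even a flow in Eyink's class for which neither $Z_\e$ nor $Z^\nu$ converges along any sequence of parameters tending to zero.
\end{corollary}

\begin{proof}
For (E4) take $S=\mu=dx\,dt$, and for (E3) take $S=-dx\,dt$. For the last statement, apply Proposition \ref{p:construction} with $\mu_n=-S_n=n\,\delta_{(0,T/2)}$. If $\varphi(0,T/2)>0$, then $\langle Z_\e,\varphi\rangle\to-\infty$ and $\langle Z^\nu,\varphi\rangle\to+\infty$.
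\end{proof}

A sparser version of the construction shows that Theorem \ref{t:zero} is sharp in the Lorentz scale.

\begin{theorem}\label{t:lorentz}
Let $\mu\ne0$ be a nonnegative Radon measure on $Q$ with bounded support. There is a solution in Eyink's class whose vorticity has bounded support and lies in $L^\infty(0,T;L^{2,q})$ for every $q>2$, with the following property. Both $Z_\e$ and $Z^{\e^2}$ tend to $\mu$ along one sequence $\e\to0$, and both tend to $0$ along another. In particular, $Z^T$ does not exist.
\end{theorem}

\begin{proof}
Choose $\mu_n\to\mu$ as in the proof of Theorem \ref{t:main}. We repeat the construction in Proposition \ref{p:construction} with $S_n=\mu_n$, using only sites of type $(1,1)$, so that $\Lambda_i\le5\gamma_i$. The site $i\in I_n$ now has carriers only at the orders with $|j-2J_n|\le\Lambda_i$. Each has $\frac14\int\alpha_0^2=\eta_i$, and the $l$-th of them has radius $r_l=2^{-l}J_n^{-5/8}$. Their number is at most $11\gamma_i$, whatever the value of $J_n$. Since $3/5<5/8<2/3$, for large $J_n$ we have $1/j\le r_l\le j^{-3/5}$, and (A2) holds.

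Steps 2 and 3 are unchanged. In Step 4, $\beta_n$ is replaced by the characteristic function of $[2J_n-\Lambda_i,2J_n+\Lambda_i]$. For $y=2J_n$, that step shows that both pairings equal $\langle\mu_n,\varphi\rangle+o(1)$. For $y=6J_n$ the set $\mathcal P_\e$ is empty, and both are $o(1)$.

The initial vorticity of the $l$-th carrier is bounded by $C\sqrt{\eta_i}/r_l$ on a disk of radius $r_l$. These disks are disjoint and their radii decrease geometrically. So the carriers of the site have total initial vorticity of $L^{2,q}$ norm at most
\[ C_q\sqrt{\eta_i}\,\gamma_i^{1/q}\le C_q\sqrt{c_i}\,\delta_n^{1/2-1/q}. \]
By \eqref{small}, this is summable over all sites when $q>2$. The initial vorticities of the layers and correctors are summable in $L^2\subset L^{2,q}$. Each $\omega_j(t)$ is a rearrangement of $\omega_j(0)$, so the $\omega_j$ are bounded in $L^\infty(0,T;L^{2,q})$. The same bound holds for their limit $\omega$.
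\end{proof}

\section{Conclusions}

The defects behave in opposite ways on the two sides of finite enstrophy. For vorticity in $L^1\cap L^2$ there is no transport defect, however the solution was obtained. The reason is dynamical: the velocity may be unbounded, but the particles have uniformly bounded action. Under the Kraichnan--Batchelor bound alone, the two defects are arbitrary and unrelated, apart from the sign of $Z^V$. Formula \eqref{flux} explains the difference between them. Enstrophy that has moved below the scale of the mollifier may return, whereas enstrophy that has reached the viscous scale is lost.

Some questions are not answered here. We have worked in the plane and with the enstrophy, as in \cite{LMN}, while Eyink's original formulation concerns the torus and other functions of the vorticity as well. The vorticities in Theorem \ref{t:main} are obtained only as distributions, as Eyink anticipated. The authors of \cite{LMN} also proposed a version of the conjecture in $L^{2,\infty}$. Theorem \ref{t:lorentz} refutes its existence assertion, but it does not give an inviscid limit in that space for which the full limit $Z^T$ exists and is nonzero. Finally, our data are highly organized. It remains possible that the two defects agree for suitable random data, where a wave vector that has been stretched is unlikely to contract again.

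\end{document}
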